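\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\pOm}{\partial\Omega}
\newcommand{\E}{\varepsilon}

\title{Regularity of extremal solutions of a Lane-Emden type system via one scalar inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Dirichlet problem
\[
-\Delta u=\lambda(v+1)^p,\qquad -\Delta v=\gamma(u+1)^\theta\quad\mbox{in }\Omega,\qquad u=v=0\quad\mbox{on }\pOm,
\]
with $1<p\le\theta$ and $\Omega\subset\IR^N$ smooth and bounded. We give a short proof of Cowan's theorem that its extremal solutions are bounded when
\[
\frac N2<1+\frac{2(\theta+1)}{p\theta-1}\left(L+\sqrt{L^2-L}\right),\qquad L=\sqrt{\frac{p\theta(p+1)}{\theta+1}}.
\]
An explicit convex function of $(u,v)$ satisfies a scalar differential inequality, and the classical argument for a single equation applies to it. No comparison between $u$ and $v$ is needed.
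\end{abstract}

\noindent
{\it\footnotesize 2020 Mathematics Subject Classification.} {\footnotesize 35J57, 35B35, 35B45.}

\section{Introduction}

This note concerns nonnegative solutions of
\[
(N)_{\lambda,\gamma}\qquad
\left\{\begin{array}{rcll}
-\Delta u&=&\lambda(v+1)^p&\mbox{in }\Omega,\\
-\Delta v&=&\gamma(u+1)^\theta&\mbox{in }\Omega,\\
u&=&v=0&\mbox{on }\pOm.
\end{array}\right.
\]
Throughout, $\Omega\subset\IR^N$ is a smooth bounded domain, $\lambda,\gamma>0$ and $1<p\le\theta$. Cowan \cite{Cowan} found a range of dimensions in which the extremal solutions of this system are bounded, and therefore classical. Our purpose is to prove his theorem, in its full range, by reducing it to the argument for a single equation. We recall that case first.

\subsection{The scalar case}

Let $f$ be smooth, positive, increasing, convex and superlinear on $[0,\infty)$. The problem
\[
-\Delta u=\lambda f(u)\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\pOm
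\]
has a branch of smooth minimal solutions $u_\lambda$, $0<\lambda<\lambda^*$, which increase to the \textbf{extremal solution} $u^*$. They are \textbf{semi-stable}, meaning that $\lambda\int f'(u_\lambda)\phi^2\le\int|\nabla\phi|^2$ for every $\phi\in H_0^1(\Omega)$. The following is known about $u^*$.

\begin{itemize}
\item For $f(u)=(u+1)^p$, it is bounded when
\[
\frac N2<1+\frac{2}{p-1}\left(p+\sqrt{p^2-p}\right);
\]
see Crandall and Rabinowitz \cite{CR} and Mignot and Puel \cite{MP}. The proof tests the stability inequality and the equation with powers of the solution. The range is sharp for the ball \cite{JL}.

\item For every $f$ as above, it is bounded when $N\le9$, by a theorem of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}.
\end{itemize}

For the system, $\lambda^*$ is replaced by a curve. Let $\mathcal U$ be the set of $(\lambda,\gamma)\in(0,\infty)^2$ for which $(N)_{\lambda,\gamma}$ has a smooth solution, and let $\Upsilon:=\partial\mathcal U\cap(0,\infty)^2$. Extremal solutions are defined through the following result.

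\begin{thm*}[Montenegro \cite{Mont}]
Let $(\lambda^*,\gamma^*)\in\Upsilon$ and $\sigma:=\gamma^*/\lambda^*$. For $0<\lambda<\lambda^*$, the system $(N)_{\lambda,\sigma\lambda}$ has a minimal nonnegative solution $(u_\lambda,v_\lambda)$. It is smooth on $\overline\Omega$, and both components are nondecreasing in $\lambda$.
\end{thm*}

The \textbf{extremal solution} $(u^*,v^*)$ of $(N)_{\lambda^*,\gamma^*}$ is the pointwise limit of $(u_\lambda,v_\lambda)$ as $\lambda\nearrow\lambda^*$. The works on systems closest to this note are the following.

\begin{itemize}
\item Cowan \cite{Cowan} proved Theorem \ref{main} below. He combines a stability inequality with a pointwise comparison modelled on that of Souplet \cite{Souplet},
\begin{equation}\label{comparison}
\lambda(\theta+1)(v+1+\alpha)^{p+1}\ge\gamma(p+1)(u+1)^{\theta+1},
\end{equation}
where the shift $\alpha\ge0$ accounts for the boundary values. This relates two mixed integrals of $u$ and $v$, up to two error terms, each of which is controlled by a three-part decomposition of $\Omega$. He concludes by applying regularity theory for equations with unbounded potentials to $v^*$.

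\item Dupaigne, Farina and Sirakov \cite{DFS} found the stability inequality independently for the system with exponential nonlinearities, and used it to prove regularity for that system when $N\le9$.

\item Hajlaoui \cite{Haj} obtained a dimension bound for $(N)_{\lambda,\gamma}$ that is strictly better than Cowan's when $p<\theta$. He uses one test function for each component, couples the two estimates by Young's inequality, and also relies on (\ref{comparison}). We do not recover this improvement.

\item Li and Souplet \cite[Lemma 2.6]{LS} proved a local energy estimate for stable solutions of $-\Delta u=v^p$, $-\Delta v=u^\theta$ without comparing the components. They too use one test function for each component.
\end{itemize}

\section{Main Result}

Set
\[
L:=\sqrt{\frac{p\theta(p+1)}{\theta+1}},\qquad t_0:=L+\sqrt{L^2-L}.
\]
Since $\frac{\theta}{\theta+1}\ge\frac{p}{p+1}$, we have $L\ge p>1$.

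\begin{thm}[Cowan \cite{Cowan}]\label{main}
Let $1<p\le\theta$ and $(\lambda^*,\gamma^*)\in\Upsilon$. If
\begin{equation}\label{dim}
\frac N2<1+\frac{2(\theta+1)}{p\theta-1}\,t_0,
\end{equation}
then both components of the extremal solution $(u^*,v^*)$ of $(N)_{\lambda^*,\gamma^*}$ are bounded.
\end{thm}

Fix $0<\lambda<\lambda^*$ and write $\gamma=\sigma\lambda$, $U=u_\lambda+1$, $V=v_\lambda+1$. With the constants
\[
r:=\frac{p+1}2>1,\qquad m:=\frac{\theta+1}{p+1}\ge1,\qquad c:=\sqrt{\frac\sigma m},
\]
none of which depends on $\lambda$, define
\[
Q:=\sqrt{m\lambda\gamma}\;U^{\frac{\theta-1}2}V^{\frac{p-1}2},
\qquad
W:=\left(\frac{V^r+c\,U^{mr}}{1+c}\right)^{1/r}.
\]
Then $W\ge1$ in $\Omega$ and $W=1$ on $\pOm$.

The proof rests on two facts: the operator $-\Delta-LQ$ is nonnegative (Lemma \ref{stab}), and $-\Delta W\le QW$ (Lemma \ref{sub}). For the scalar equation $-\Delta u=\lambda(u+1)^p$ the same facts hold with $W=u+1$, $Q=\lambda W^{p-1}$ and $L=p$. Together with a growth bound on $Q$, they are all that the method of \cite{CR,MP} requires.

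Lemma \ref{stab} is the inequality of \cite{Cowan,DFS}. We prove it in their way, except that a difference of two minimal solutions replaces the solution of a linearized problem. Lemma \ref{sub} is the step that we believe to be new. Apart from the shift $\alpha$, the terms $V^r$ and $cU^{mr}$ are the ones compared in (\ref{comparison}). We add them instead, and so never need to know which is larger.

\begin{lemma}\label{stab}
For every $\phi\in H_0^1(\Omega)$,
\[
L\int_\Omega Q\phi^2\le\int_\Omega|\nabla\phi|^2.
\]
\end{lemma}

\begin{proof}
Take $\mu\in(\lambda,\lambda^*)$ and let $\zeta:=u_\mu-u_\lambda\ge0$, $\chi:=v_\mu-v_\lambda\ge0$. Since $\mu>\lambda$ and the nonlinearities are convex,
\[
-\Delta\zeta>\lambda pV^{p-1}\chi\ge0,\qquad-\Delta\chi>\gamma\theta U^{\theta-1}\zeta\ge0.
\]
In particular neither function has an interior minimum, so $\zeta,\chi>0$ in $\Omega$. By the arithmetic-geometric mean inequality,
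\begin{equation}\label{mean}
\frac12\left(\frac{-\Delta\zeta}{\zeta}+\frac{-\Delta\chi}{\chi}\right)\ge\sqrt{\lambda\gamma p\theta\,U^{\theta-1}V^{p-1}}=LQ.
\end{equation}
For $\phi\in C_c^\infty(\Omega)$, integration by parts gives
\[
\int_\Omega\frac{-\Delta\zeta}{\zeta}\,\phi^2
=\int_\Omega\left(2\,\frac{\phi\nabla\zeta}{\zeta}\cdot\nabla\phi-\left|\frac{\phi\nabla\zeta}{\zeta}\right|^2\right)
\le\int_\Omega|\nabla\phi|^2,
\]
and likewise for $\chi$. Together with (\ref{mean}), this proves the lemma for such $\phi$. Since $Q$ is bounded, the general case follows by density.
\end{proof}

\begin{lemma}\label{sub}
The function $W$ satisfies $-\Delta W\le QW$ in $\Omega$.
\end{lemma}

\begin{proof}
Write $W=\Phi(U,V)$. Up to a positive constant factor, $\Phi(a,b)$ is the $\ell^r$ norm of the vector $(b,c^{1/r}a^m)$, whose entries are positive convex functions on $(0,\infty)^2$ because $m\ge1$. The norm is convex, and increasing in each positive entry, so $\Phi$ is convex. The Hessian term in the chain rule for $\Delta W$ is therefore nonnegative, and
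\[
-\Delta W\le\Phi_a(U,V)\,\lambda V^p+\Phi_b(U,V)\,\gamma U^\theta.
\]
Since $p=2r-1$, $\theta=2mr-1$ and $\gamma=c^2m\lambda$, the right side equals
\begin{align*}
&\frac{W^{1-r}}{1+c}\left(cm\lambda\,U^{mr-1}V^{2r-1}+c^2m\lambda\,V^{r-1}U^{2mr-1}\right)\\
&\qquad=cm\lambda\,U^{mr-1}V^{r-1}\,W^{1-r}\,\frac{V^r+c\,U^{mr}}{1+c}.
\end{align*}
This is $QW$, because $cm\lambda=\sqrt{m\lambda\gamma}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Below, $C$ denotes constants independent of $\lambda\in(0,\lambda^*)$. The definition of $W$ gives $V\le CW$ and $U\le CW^{1/m}$, so it suffices to bound $M:=\max_{\overline\Omega}W$ independently of $\lambda$. The same two inequalities give
\begin{equation}\label{growth}
Q\le CW^\delta,\qquad\mbox{where }\ \delta:=\frac{\theta-1}{2m}+\frac{p-1}2=\frac{p\theta-1}{\theta+1}.
\end{equation}
Condition (\ref{dim}) says that $N/2<1+2t_0/\delta$. Hence we can fix $t\in(1,t_0)$ and $\E\in(0,1)$ with
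\[
q:=1+\frac{2t-\E}{\delta}>\frac N2.
\]
The convex polynomial $s^2-L(2s-1)$ is negative at $s=1$ and vanishes at $s=t_0$. It is thus negative at $t$, which means that $k:=\frac{t^2}{2t-1}<L$.

Let $w:=W-1$. The functions $w^t$ and $w^{2t-1}$ are nonnegative, belong to $C^1(\overline\Omega)$ and vanish on $\pOm$. Lemma \ref{stab} with $\phi=w^t$, followed by Lemma \ref{sub}, yields
\begin{equation}\label{test}
L\int_\Omega Qw^{2t}\le\int_\Omega|\nabla w^t|^2=k\int_\Omega w^{2t-1}(-\Delta w)\le k\int_\Omega Qw^{2t-1}W.
\end{equation}
On the other hand, we have the pointwise bound
\[
\frac{L-k}2\,QW^{2t}\le Q\left(Lw^{2t}-kw^{2t-1}W\right)+C.
\]
Indeed, the bracket divided by $W^{2t}$ tends to $L-k>0$ as $w\to\infty$. So the bound holds wherever $w$ exceeds some $R=R(L,t)$, and where $w\le R$ all terms are bounded by (\ref{growth}). Integrating it and using (\ref{test}), we get
\begin{equation}\label{energy}
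\int_\Omega QW^{2t}\le C.
\end{equation}

Finally, $\delta(q-1)=2t-\E$ and $q>1>\E$, so (\ref{growth}) and (\ref{energy}) give
\[
\int_\Omega(QW)^q\le C\int_\Omega QW^{2t+q-\E}\le CM^{q-\E}.
\]
Since $q>\max\{1,N/2\}$, the Dirichlet Green function $G(x,\cdot)$ of $\Omega$ is bounded in $L^{q/(q-1)}(\Omega)$, uniformly in $x$. Lemma \ref{sub} gives $w(x)\le\int_\Omega G(x,\cdot)\,QW$, and so by H\"older's inequality
\[
M\le1+C\|QW\|_{L^q(\Omega)}\le1+CM^{1-\E/q}.
\]
As $M$ is finite, it follows that $M\le C$. Letting $\lambda\nearrow\lambda^*$ shows that $u^*$ and $v^*$ are bounded.
\hfill$\Box$

\end{document}
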